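\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title[Root numbers of twisted Fermat quotients]{A short proof of the root number formula for twisted Fermat quotient curves}
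\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell^N$ be an odd prime power. We give a short proof of Yanagihara's formulas for the root number and the conductor of the Hecke character attached to the curve $y^{\ell^N}=x^r(\delta-x)^s$. The proof uses no Fleck numbers, and it quotes neither an explicit reciprocity law nor the theorem of Coleman and McCallum. Its main tool is a Galois equivariant retraction of $\Q_\ell(\zeta_{\ell^N})^\times$ onto the $\ell^N$-th roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $\ell$, an integer $N\geq1$, and positive integers $r,s,t$ prime to $\ell$ whose sum is $\ell^N$. Fix also an $\ell^N$-th power free integer $\delta\geq1$ for which $\ord_\ell(\delta)$ is zero or prime to $\ell$. The curve
\[
C_N:\ y^{\ell^N}=x^r(\delta-x)^s
\]
is a quotient of the twisted Fermat curve $X^{\ell^N}+Y^{\ell^N}=\delta$. The new part of $\Jac(C_N)$ has dimension
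\[
d:=\frac{\ell^{N-1}(\ell-1)}{2}
\]
and has complex multiplication by $K=\Q(\zeta_{\ell^N})$. Its unitary Hecke character $\phi_\delta=\phi_\delta^{(N)}$ is a twist of a Jacobi sum character (see Section \ref{sec:def}). The root number $W(\phi_\delta)$ is the sign of the functional equation, and so it conjecturally gives the parity of the Mordell--Weil rank of the new part.

For $N=1$ this sign was found by Gross and Rohrlich \cite{GR} when $\delta=1$, by Stoll \cite{Stoll} for a family of hyperelliptic quotients, and by Shu \cite{Shu} in general. Rohrlich \cite{Rohrlich} studied the root numbers of Jacobi sum characters. Yanagihara \cite{Y1} proved the following formula for all $N$. Here $W_p$ is the product of the local root numbers above $p$, normalized as in Section \ref{sec:prep}.

\begin{theorem}[Yanagihara]\label{main}
Put $\Delta=r^rs^s(\ell^N-t)^t\delta^{r+s}$. When $\ell\nmid\delta$, write $\Delta^{\ell-1}=1-c_0\ell^{v}$ with $\ell\nmid c_0$. Then $W(\phi_\delta)=\prod_{p\leq\infty}W_p(\phi_\delta)$, where for $p\neq\ell$
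\[
W_p(\phi_\delta)=
\begin{dcases}
i^{-d}&(p=\infty)\\
\leg{p}{\ell}&(p\mid\delta)\\
1&(p\nmid\delta),
\end{dcases}
\]
and
\[
W_\ell(\phi_\delta)=
\begin{dcases}
-\leg{(-1)^{N+1}rst\ord_\ell(\delta)(r+s)}{\ell}i^{d}&(\ell\mid\delta)\\
-\leg{(-1)^{N+1}rstc_0}{\ell}i^{d}&(\ell\nmid\delta,\ 1\leq v\leq N)\\
\leg{2}{\ell}i^{d}&(\ell\nmid\delta,\ v>N).
\end{dcases}
\]
\end{theorem}

The purpose of this paper is to give a simpler proof. It also recovers the conductor formula of \cite{Y1} (Theorem \ref{conductor}).

The difficulty lies at $\ell$. The proof in \cite{Y1} begins by quoting three results: the formula for the local character that Coleman and McCallum \cite{CM} derived from the stable reduction of Fermat curves, Sharifi's conductor formula \cite{Sharifi}, and Rohrlich's formula for relative root numbers \cite{Rohrlich}. It then evaluates the remaining Hilbert symbols by the explicit reciprocity laws of Iwasawa and Coleman. This leads to an infinite series of Fleck numbers, which is treated with the congruences of Weisman and Sun--Davis and with some new ones. The sequel \cite{Y2} follows the same route for other exponents.

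We use none of these results. We write down a Galois equivariant homomorphism $\kappa:\Q_\ell(\zeta_{\ell^N})^\times\to\mu_{\ell^N}$ which is the identity on $\mu_{\ell^N}$ and visibly extends to every unramified extension. Extending it to a field containing a Gauss sum shows that it kills Jacobi sums, and this determines the local character. Extending it in degree $\ell^N$ shows that it is the Hilbert symbol of a unit of $\Z_\ell$. The values needed for $\ell\nmid\delta$ then come from a geometric series whose terms all have negligible trace. For $\ell\mid\delta$, taking norms reduces the required value to the case $N=1$. Besides classical facts on cyclotomic fields and Gauss sums, we assume only Weil's theorem that $\phi_\delta$ exists, the formal properties of the Hilbert symbol, and Tate's formulas for local constants.

Several of our intermediate statements are known, although we prove all of them. Proposition \ref{unit} is a special case of Iwasawa's formula \cite{Iwasawa}, from which the logarithmic derivative defining $\kappa$ is taken. Proposition \ref{local} is due to Coleman and McCallum as far as units are concerned. Miki \cite{Miki} earlier approached it without geometry, through Hilbert symbols and Jacobi sums, and our argument is in that spirit. Lemma \ref{type}(a) rests on a congruence of Lerch \cite{Lerch}, and Lemma \ref{type}(b) is a form of \cite[Proposition 4]{Rohrlich}. The Gauss sums in Section \ref{sec:root} are evaluated by the classical arguments underlying \cite[Theorem 3]{FQ} and \cite[Proposition 2]{Rohrlich}.

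Section 2 defines $\phi_\delta$, constructs $\kappa$ and determines the component of $\phi_\delta$ at $\ell$. Section 3 computes the local root numbers, first for $p\ne\ell$ and then for $p=\ell$. Section 4 collects the results.

\medskip
\textbf{Notation.}
\begin{itemize}
\item Put $m=\ell^N$ and $n=\ell^{N-1}$, so that $2d=m-n$. Put $\zeta=e^{2\pi i/m}$, $K=\Q(\zeta)$ and $F=\Q(\zeta+\zeta^{-1})$. The absolute norm is $\mathcal N$.
\item We represent $G=(\Z/m\Z)^\times$ by integers $0<h<m$, and put $\sigma_h(\zeta)=\zeta^h$ and $\bar x=\sigma_{-1}(x)$.
\item Put $\omega=\zeta^n$, $\lambda=\omega-1$ and $\varpi=\zeta^{(m+1)/2}-\zeta^{-(m+1)/2}$. Thus $\bar\varpi=-\varpi$, and $\varpi$ is $\zeta-1$ times a power of $\zeta$.
\item Put $E=\Q_\ell(\zeta)$, $\OO=\Z_\ell[\zeta]$ and $\pp=\varpi\OO$. For $y\in\OO$, we define $\omega^y$ and $\leg{y}{\ell}$ through the class of $y$ in $\OO/\pp=\F_\ell$. Since $n$ is odd, $y^d\equiv\leg{y}{\ell}\pmod\pp$.
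\item We write $x\sim y$ if $x/y\in1+\pp$. From $\lambda\equiv(\zeta-1)^n\pmod\ell$ and $(1+\lambda)^\ell=1$ we get
\begin{equation}\label{sim}
\zeta-1\sim\varpi,\qquad\lambda\sim\varpi^n,\qquad\ell\sim-\lambda^{\ell-1}\sim-\varpi^{2d}.
\end{equation}
In particular $\ell\in\lambda^2\OO$.
\item For $u\in\Z_\ell^\times$, put $Q(u)=(u^{2d}-1)/m\in\Z_\ell$. Then $Q(uu')\equiv Q(u)+Q(u')\pmod m$.
\end{itemize}

\section{The Hecke character and its component at $\ell$}

\subsection{Preparation for Hilbert symbols}

Let $M$ be a $p$-adic field containing $\mu_k$. We put $(x,y)_{k,M}=\rec_M(x)(\sqrt[k]{y})/\sqrt[k]{y}$, and we omit $k$ when $k=m$ and $M$ when $M=E$. We use the following standard facts (see \cite[Chapters IV and V]{Neukirch}).
\begin{enumerate}
\item[(H1)] The symbol is a perfect skew-symmetric pairing on $M^\times/M^{\times k}$. It commutes with isomorphisms of local fields, and $(x,y)_{k,M}^{j}=(x,y)_{k/j,M}$ for $j\mid k$.
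\item[(H2)] If $M'/M$ is finite, then $(x,y)_{k,M'}=(\Nm_{M'/M}x,y)_{k,M}$ for $x\in M'^\times$ and $y\in M^\times$.
\item[(H3)] On an unramified extension, $\rec_M(x)$ is the $\ord_M(x)$-th power of the arithmetic Frobenius.
\item[(H4)] For $u\in\OO^\times$, $\rec_E(u)$ raises every root of unity of $\ell$-power order to the power $\Nm_{E/\Q_\ell}(u)^{-1}$.
\end{enumerate}
For $u\in\Z_\ell^\times$, (H4) gives $(u,\zeta)=\zeta^{(u^{-2d}-1)/m}$, that is,
\begin{equation}\label{zeta}
(\zeta,u)=\zeta^{Q(u)}.
\end{equation}
For any prime $p$ and any $a\in\Q^\times$, the character $x\mapsto\prod_{\qq\mid p}(x,a)_{K_\qq}$ of $(K\otimes\Q_p)^\times$ has odd order. By (H1) it takes inverse values at $x$ and $\bar x$. Hence
\begin{equation}\label{real}
\prod_{\qq\mid p}(x,a)_{K_\qq}=1\qquad\text{if }\bar x=\pm x.
\end{equation}

\subsection{The character $\phi_\delta$ and its CM type}\label{sec:def}

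For a prime $\qq\nmid\ell$ of $K$, let $\chi_\qq$ be the $m$-th power residue character, so that $\chi_\qq(x)\equiv x^{(\mathcal N\qq-1)/m}\pmod\qq$. Put
\[
j(\qq)=-\sum_{x\in\OO_K/\qq,\ x\neq0,1}\chi_\qq(x)^r\chi_\qq(1-x)^s,
\]
and extend $j$ multiplicatively to ideals prime to $\ell$. Put
\[
\Phi=\left\{h\in G\ \middle|\ \left\{\frac{rh}{m}\right\}+\left\{\frac{sh}{m}\right\}+\left\{\frac{th}{m}\right\}=1\right\},
\]
where $\{\cdot\}$ is the fractional part. This is a \emph{half system}: it contains exactly one of $h$ and $m-h$ for each $h\in G$. So is the set $\Phi^{-1}$ of its inverses in $G$.

By Weil \cite{Weil}, there is a unitary Hecke character $\phi$ of $K$, unramified outside $\ell$, which takes the value $j(\qq)\mathcal N\qq^{-1/2}$ on a uniformizer at $\qq\nmid\ell$ and has infinite component
\[
\phi_\infty(x)=\prod_{h\in\Phi^{-1}}\frac{|\sigma_hx|}{\sigma_hx}\qquad(x\in K^\times).
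\]
As in \cite[Section 3]{Y1}, the character of Theorem \ref{main} is defined on ideles by
\[
\phi_\delta(x)=\phi(x)\prod_{\qq\nmid\infty}(x_\qq,\delta)_{K_\qq}^{r+s}.
\]

\begin{lemma}\label{type}
Put $A=r^rs^s(r+s)^t$. Then
\[
\text{(a)}\quad\sum_{h\in\Phi^{-1}}h\equiv Q(A)\pmod m,
\qquad\qquad
\text{(b)}\quad\phi_\infty(\varpi)^{-1}=-\leg{rst}{\ell}i^d.
\]
\end{lemma}

\begin{proof}
(a) For $a$ prime to $\ell$ we have $\prod_{h\in G}(ah-m\floor{ah/m})=\prod_{h\in G}h$. Expanding modulo $m^2$ gives $aQ(a)\equiv\sum_{h\in G}\floor{ah/m}h^{-1}\pmod m$. The indicator function of $\Phi$ is $1+\floor{rh/m}+\floor{sh/m}-\floor{(r+s)h/m}$, and $\sum_{h\in G}h^{-1}\equiv0$. Since $t\equiv-(r+s)$, we get
\[
\sum_{h\in\Phi}h^{-1}\equiv rQ(r)+sQ(s)-(r+s)Q(r+s)\equiv Q(A)\pmod m.
\]

(b) For a half system $S$, put $\sgn(S)=\prod_{h\in S}(-1)^h$. Since $\sigma_h\varpi=2i(-1)^h\sin(\pi h/m)$, we have $\phi_\infty(\varpi)^{-1}=\sgn(\Phi^{-1})i^d$. Let $P$ be the product of the even $h\in G$. Replacing each odd $h\in S$ by $m-h$ shows that $\prod_{h\in S}h\equiv\sgn(S)P\pmod\ell$, and Wilson's theorem gives $(-1)^dP^2\equiv-1\pmod\ell$. Therefore
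\[
\sgn(aS)=\leg{a}{\ell}\sgn(S)\quad(a\in G),\qquad\sgn(S)\sgn(S^{-1})=-(-1)^d.
\]
For $h\in\Phi$, the representatives of $rh,sh,th$ add up to the odd number $m$. Thus
\[
(-1)^d=\sgn(r\Phi)\sgn(s\Phi)\sgn(t\Phi)=\leg{rst}{\ell}\sgn(\Phi),
\]
and so $\sgn(\Phi^{-1})=-\leg{rst}{\ell}$.
\end{proof}

\subsection{An equivariant retraction onto $\mu_m$}

Let $L_0/\Q_\ell$ be a finite unramified extension with ring of integers $R$, and put $L=L_0(\zeta)$. Then $\OO_L=R[\zeta]$ and $\Gal(L/L_0)=G$. The normalized trace $\tau=\frac1{2d}\Tr_{L/L_0}$ satisfies
\begin{equation}\label{tau1}
\tau(\zeta^k)=0\quad(n\nmid k),\qquad\tau(\zeta^k)\in\left\{1,\tfrac{1}{1-\ell}\right\}\quad(n\mid k).
\end{equation}
Hence $\tau(\lambda\zeta^k)=\tau(\zeta^{k+n})-\tau(\zeta^k)\in\ell\Z_\ell$. As $\ell\lambda^{-1}\in\lambda\OO$, it follows that
\begin{equation}\label{tau2}
\tau(\lambda\OO_L)\subset\ell R,\qquad\tau(\lambda^{-1}\OO_L)\subset R.
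\end{equation}
For $x\in\OO_L^\times$, choose $g\in R[T]$ with $g(\zeta)=x$ and put
\[
\partial(x)=\tau\left(\frac{\zeta g'(\zeta)}{g(\zeta)}\right)\in R/mR.
\]
Two choices of $g$ differ by a multiple of $(T^m-1)/(T^n-1)$, whose derivative at $\zeta$ is $m/(\zeta\lambda)$. So $\partial$ is well defined by \eqref{tau2}, and it is a homomorphism. Taking $L=E$, we define
\[
\kappa:E^\times\to\mu_m,\qquad\kappa(\varpi^kx)=\zeta^{\partial(x)}\quad(k\in\Z,\ x\in\OO^\times).
\]

\begin{lemma}\label{extend}
We have $\kappa(\pm\zeta^k)=\zeta^k$. For every $L$ as above, $\kappa$ extends to a homomorphism $\kappa_L:L^\times\to\mu_m$ such that $\kappa_L(\sigma_hx)=\kappa_L(x)^h$ for all $h\in G$.
\end{lemma}

\begin{proof}
For the first claim take $g=\pm T^k$. For the second, choose a $\Z_\ell$-linear map $\pr:R\to\Z_\ell$ with $\pr(1)=1$, and put $\kappa_L(\varpi^kx)=\zeta^{\pr(\partial x)}$ for $x\in\OO_L^\times$. If $g(T)$ represents $x$, then $g(T^h)$ represents $\sigma_hx$, so $\partial(\sigma_hx)=h\,\partial(x)$. In particular $\partial$ vanishes on the unit $\sigma_h\varpi/\varpi$, which is fixed by $\sigma_{-1}$. Hence $\kappa_L(\sigma_h\varpi)=1=\kappa_L(\varpi)^h$ as well.
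\end{proof}

\begin{proposition}\label{unit}
For $x\in E^\times$ and $u\in\Z_\ell^\times$, we have $(x,u)=\kappa(x)^{Q(u)}$.
\end{proposition}

\begin{proof}
Take $[L_0:\Q_\ell]=m$, and let $\sigma$ generate $G$. By (H1), $\kappa_L=(\cdot,z)_L$ for some $z\in L^\times$. For all $x\in L^\times$,
\[
(\sigma x,\sigma z)_L=\sigma(\kappa_L(x))=\kappa_L(\sigma x)=(\sigma x,z)_L,
\]
so $\sigma z/z=y^m$ with $y\in L^\times$. The norm $\Nm_{L/L_0}y$ is an $m$-th root of unity in $L_0$, hence equals $1$. By Hilbert's Theorem 90, $y=\sigma w/w$ for some $w$. Replacing $z$ by $z/w^m$, we may assume that $z\in L_0$.

Now $\kappa=(\cdot,\Nm_{L_0/\Q_\ell}z)$ by (H2) and skew-symmetry. The valuation of this norm is divisible by $m$, so $\kappa=(\cdot,u_0)$ with $u_0\in\Z_\ell^\times$. The characters $(\cdot,u)$ with $u\in\Z_\ell^\times$ form a group of order at most $[\Z_\ell^\times:\Z_\ell^{\times m}]=m$, and its element $\kappa$ has order $m$. So each $(\cdot,u)$ is a power of $\kappa$. We find the exponent by evaluating at $\zeta$ and using \eqref{zeta}.
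\end{proof}

\subsection{Calculation of the component at $\ell$}

Let $\phi_\ell$ and $\theta$ be the components of $\phi$ and $\phi_\delta$ on $E^\times$. Thus $\theta=\phi_\ell\cdot(\cdot,\delta^{r+s})$.

\begin{proposition}\label{local}
For $x\in\OO^\times$,
\[
\phi_\ell(x)=\leg{x}{\ell}(x,A),\qquad\theta(x)=\leg{x}{\ell}(x,\Delta).
\]
Moreover $\theta(\varpi)=-\leg{rst}{\ell}i^d$.
\end{proposition}

\begin{proof}
Let $\qq$ be a prime of $K$ above $p\neq\ell$, and take $L_0=\Q_\ell(\zeta_p)$. The Gauss sum $\mathfrak g=\sum_{x\in(\OO_K/\qq)^\times}\chi_\qq(x)\zeta_p^{\Tr x}$ lies in $L^\times$, and the usual factorization of a Jacobi sum reads $j(\qq)=-\sigma_r(\mathfrak g)\sigma_s(\mathfrak g)/\sigma_{r+s}(\mathfrak g)$. By Lemma \ref{extend},
\[
\kappa(j(\qq))=\kappa_L(\mathfrak g)^{r+s-(r+s)}=1.
\]
Also $j(\qq)\equiv2-\mathcal N\qq\equiv1\pmod\pp$, directly from the definition.

By density we may assume that $x\in\OO_K$ is prime to $\ell$. Since $\phi$ is trivial on $K^\times$,
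\[
\phi_\ell(x)=j(x\OO_K)^{-1}\prod_{h\in\Phi^{-1}}\sigma_hx.
\]
The left side has finite order and the right side lies in $K$, so both equal $\pm\zeta^k$ for some $k$. Reducing modulo $\pp$ gives $\pm1\equiv x^d$, so the sign is $\leg{x}{\ell}$. Applying $\kappa$, and using Lemma \ref{type}(a) and Proposition \ref{unit}, gives
\[
\zeta^k=\prod_{h\in\Phi^{-1}}\kappa(x)^h=\kappa(x)^{Q(A)}=(x,A).
\]
This proves the formula for $\phi_\ell(x)$, and the one for $\theta(x)$ follows from $\Delta=A\delta^{r+s}$.

Finally, $\theta(\varpi)=\phi_\ell(\varpi)$ by \eqref{real}, and $\phi_\ell(\varpi)=\phi_\infty(\varpi)^{-1}$ because $\varpi$ is a unit outside $\ell$. Lemma \ref{type}(b) completes the proof.
\end{proof}

\section{Local root numbers}\label{sec:root}

\subsection{Preparation}\label{sec:prep}

As in \cite{Y1}, we use self-dual measures and the additive characters $\psi(x)=e^{-2\pi i\Tr x}$ at infinity and $\psi(x)=e^{2\pi i\{\Tr x\}_p}$ above $p$. The trace is taken to $\mathbb R$ or $\Q_p$, and $\{\cdot\}_p$ is the $p$-adic principal part. The global root number is the product of the local ones, which are as follows \cite[Section 3]{Tate}.

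The character $(z/|z|)^{\pm1}$ of $\mathbb C^\times$ has root number $-i$. An unramified character of an unramified extension of $\Q_p$ has root number $1$. Let $M$ be a $p$-adic field with maximal ideal $\mathfrak m$ and different $\mathfrak d$, and let $\xi$ be a unitary character of $M^\times$ with conductor exponent $f\geq1$. Then
\begin{equation}\label{tate}
W(\xi)=(\mathcal N\mathfrak m)^{-f/2}\sum_{x\in(\OO_M/\mathfrak m^f)^\times}\xi(\gamma x)^{-1}\psi(\gamma x)
\end{equation}
for any generator $\gamma$ of $\mathfrak m^{-f}\mathfrak d^{-1}$.

\subsection{Calculation of $W_p(\phi_\delta)$ for $p\neq\ell$}

\begin{proposition}\label{away}
We have $W_\infty(\phi_\delta)=i^{-d}$. Let $p\neq\ell$ be a prime. If $p\nmid\delta$, then $\phi_\delta$ is unramified above $p$ and $W_p(\phi_\delta)=1$. If $p\mid\delta$, then $\phi_\delta$ has conductor exponent $1$ at each prime above $p$, and $W_p(\phi_\delta)=\leg{p}{\ell}$.
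\end{proposition}

\begin{proof}
Each of the $d$ infinite places contributes $-i$. By (H1) and (H3), $\phi_\delta$ equals $\chi_\qq^{-(r+s)\ord_p(\delta)}$ on the units at $\qq\mid p$. Since $\ord_p(\delta)<m$, this is nontrivial exactly when $p\mid\delta$. It remains to compute $W_p$ in that case.

Put $B=\OO_K/p\OO_K$ and $B_0=\OO_F/p\OO_F\subset B$. Let $\xi$ be the component of $\phi_\delta$ on $(K\otimes\Q_p)^\times$, and put
\[
S(y)=\sum_{x\in B^\times}\xi(x)^{-1}e^{2\pi i\Tr_{K/\Q}(xy)/p}\qquad(y\in B).
\]
Multiplying the formulas \eqref{tate} over $\qq\mid p$, with $\gamma=1/p$, gives $W_p(\phi_\delta)=\xi(p)p^{-d}S(1)$. By \eqref{real}, the triviality of $\phi$ on $K^\times$, and Proposition \ref{local},
\[
\xi(p)=\prod_{\qq\mid p}\phi_\qq(p)=\phi_\ell(p)^{-1}=\leg{p}{\ell}.
\]

The ring $B$ is a product of fields and $\xi$ is nontrivial on the units of each. So $S(y)=\xi(y)S(1)$ for $y\in B^\times$, and $S(y)=0$ otherwise. The trace form on $B$ is perfect. The orthogonal complement of $B_0$ contains $\varpi B_0$, and equals it because both have $p^d$ elements. By \eqref{real}, $\xi$ is trivial on $B_0^\times$ and on $\varpi$. Summing $S(y)$ over $y\in B_0$ therefore gives
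\[
\#B_0^\times\cdot S(1)=p^d\sum_{x\in\varpi B_0^\times}\xi(x)^{-1}=p^d\cdot\#B_0^\times.
\]
Thus $S(1)=p^d$.
\end{proof}

\subsection{Calculation of $W_\ell(\phi_\delta)$}

\subsubsection{Values of the Hilbert symbol}

The next two propositions serve the cases $\ell\nmid\delta$ and $\ell\mid\delta$. Each holds for all $y\in\OO$, so it gives the conductor together with the value.

\begin{proposition}\label{valueunit}
Let $1\leq v\leq N$ and $f=2\ell^{N-v}$. Then
\[
\kappa(1+y\varpi^{f-1})^{\ell^{v-1}}=\omega^y\qquad(y\in\OO).
\]
\end{proposition}

\begin{proof}
We have $\kappa(1+\lambda)=\kappa(\omega)=\omega$. We claim that
\begin{equation}\label{vanish}
\kappa(1+\lambda^b\zeta^a)=1\qquad(0\leq a<n,\ b\geq1,\ (a,b)\neq(0,1)).
\end{equation}
For $g=1+(T^n-1)^bT^a$, the geometric series gives
\[
\frac{\zeta g'(\zeta)}{g(\zeta)}=\sum_{k\geq1}(-1)^{k-1}\left(bn\omega\lambda^{bk-1}+a\lambda^{bk}\right)\zeta^{ak}.
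\]
The expression in parentheses lies in $\Z[\omega]$. So if $n\nmid ak$, then $\tau$ kills the $k$-th term by \eqref{tau1}. Suppose that $n\mid ak$. Then $bk\geq2$, because $(a,b)\neq(0,1)$. Also $a\lambda^k=ak\cdot\lambda^k/k\in n\lambda\OO$, because $(\ell-1)\ord_\ell(k)\leq k-1$. Thus the $k$-th term lies in $n\lambda\OO$, and $\tau$ maps it into $m\Z_\ell$ by \eqref{tau2}. This proves \eqref{vanish}.

The $\zeta^a$ with $0\leq a<n$ span $\OO/\lambda\OO$ over $\F_\ell$. So, for fixed $b$, the elements $1+\lambda^b\zeta^a$ generate $(1+\lambda^b\OO)/(1+\lambda^{b+1}\OO)$. Since $\kappa$ kills the open subgroup $E^{\times m}$, it follows from \eqref{vanish} that $\kappa$ is trivial on $1+\lambda^2\OO$.

Put $q=\ell^{v-1}$, so that $fq=2n$, and choose $y_0\in\Z$ with $y\equiv y_0\pmod\pp$. Then $y\varpi^{f-1}\equiv y_0(\zeta-1)^{f-1}\pmod{\pp^f}$. The ring $\OO/\lambda^2\OO=\OO/\pp^{fq}$ has characteristic $\ell$, and $(T-1)^{(f-1)q}=(T^n-1)^2/(T^q-1)$ in $\F_\ell[T]$. Hence
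\[
(1+y\varpi^{f-1})^q\equiv1+y_0\lambda\sum_{0\leq a<n,\ q\mid a}\zeta^a\equiv\prod_{0\leq a<n,\ q\mid a}(1+\lambda\zeta^a)^{y_0}\pmod{\lambda^2}.
\]
Apply $\kappa$. By \eqref{vanish} only the factor $a=0$ contributes, and it gives $\omega^{y_0}$.
\end{proof}

\begin{proposition}\label{valueprime}
Let $a\in\Q_\ell^\times$, $b=\ord_\ell(a)$ and $f=m+n$. Then
\[
(1+y\varpi^{f-1},a)=\omega^{by}\qquad(y\in\OO).
\]
\end{proposition}

\begin{proof}
Put $\alpha=1+y\varpi^{f-1}$. We use induction on $N$.

\textbf{Case $N=1$.} Here $f-1=\ell$. By \eqref{sim}, the monic polynomial $\lambda^{-\ell}((1+\lambda X)^\ell-\alpha)$ has integral coefficients and reduces to the separable polynomial $X^\ell-X-y$. So $E(\sqrt[\ell]{\alpha})/E$ is unramified, and Frobenius adds $y$ to the residue of a root $X$. It therefore multiplies $\sqrt[\ell]{\alpha}=1+\lambda X$ by the $\ell$-th root of unity congruent to $1+\lambda y$ modulo $\lambda^2$, which is $\omega^y$. Now (H3) gives $(a,\alpha)=\omega^{(\ell-1)by}$, so $(\alpha,a)=\omega^{by}$.

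\textbf{Case $N>1$.} For $k>n$, the exponential is an isomorphism $\pp^k\to1+\pp^k$ with $\exp(x)\equiv1+x\pmod{\pp^{k+1}}$. By \eqref{sim}, $\varpi^{f-1}\sim\ell\lambda^2/(1-\zeta)$. So the assertion, at any level $N\geq 1$, is equivalent to
\begin{equation}\label{exp}
(\exp(\ell x),a)=\omega^{by}\qquad\text{for }y\in\Z,\ x\in\lambda^2\left(\frac{y}{1-\zeta}+\OO\right).
\end{equation}
Put $E'=\Q_\ell(\zeta^\ell)$. We have $x\in\pp^{2n-1}$ and $2n-1>n$, so $\exp(x)$ converges. By (H1) and (H2),
\[
(\exp(\ell x),a)_{m,E}=(\exp x,a)_{n,E}=(\exp(\ell x'),a)_{n,E'},\qquad x':=\tfrac1\ell\Tr_{E/E'}x.
\]
The map $\frac1\ell\Tr_{E/E'}$ is the identity on $E'$, which contains $\lambda$, and it kills $\zeta^k$ for $\ell\nmid k$. Since $1/(1-\zeta)=(1+\zeta+\dots+\zeta^{\ell-1})/(1-\zeta^\ell)$, we get
\[
x'\in\lambda^2\left(\frac{y}{1-\zeta^\ell}+\Z_\ell[\zeta^\ell]\right).
\]
Thus \eqref{exp} for $N-1$ implies \eqref{exp} for $N$.
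\end{proof}

\subsubsection{Calculation of $W(\theta)$}

\begin{proposition}\label{atell}
\leavevmode
\begin{enumerate}
\item[(a)] If $\theta(x)=\leg{x}{\ell}$ for all $x\in\OO^\times$, then $W(\theta)=\leg{2}{\ell}i^d$.
\item[(b)] Suppose that $\theta(1+y\varpi^{f-1})=\omega^{cy}$ for all $y\in\OO$, where $f\geq2$ is even and $c$ is an integer prime to $\ell$. Then $\theta$ has conductor exponent $f$, and
\[
W(\theta)=-\leg{(-1)^{N+1+f/2}\,rstc}{\ell}i^d.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varepsilon=\leg{-1}{\ell}=(-1)^d$, and note that $\varepsilon^d=\varepsilon$ and $\varepsilon^{(n-1)/2}=\varepsilon^{N-1}$. By Proposition \ref{local} and \eqref{real}, we have $\theta(\varpi)^2=\varepsilon$, and $\theta(w)=\leg{w}{\ell}$ for every unit $w$ with $\bar w=w$. Put $\rho=(-1)^{N+1}\varpi^{n-1-2dN}$. Then
\[
\bar\rho=\rho,\qquad\theta(\rho)=\varepsilon^{N+1}\varepsilon^{(n-1)/2}\varepsilon^{dN}=\varepsilon^N.
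\]
By \eqref{sim}, $\rho\sim-\lambda/(m(\zeta-1))=-(1+\zeta+\dots+\zeta^{n-1})/m$. The last element has trace $-2d/m=1/\ell-1$ by \eqref{tau1}. The inverse different of $E$ is $\lambda m^{-1}\OO=\rho\pp$, so
\[
\psi(\rho y)=\omega^y\qquad(y\in\OO).
\]

(a) Take $\gamma=\rho$ in \eqref{tate}. By Gauss's evaluation of the quadratic Gauss sum, and since $i^d=\varepsilon^{N-1}i^{(\ell-1)/2}$,
\[
W(\theta)=\frac{\varepsilon^N}{\sqrt\ell}\sum_{y\in\F_\ell^\times}\leg{y}{\ell}\omega^y=\varepsilon^N\leg{-2}{\ell}i^{(\ell-1)/2}=\leg{2}{\ell}i^d.
\]

(b) The claim on the conductor is immediate. Hence $z\mapsto\theta(1+z)$ is an additive character of $\pp^{f/2}$, and there is $\gamma\in E$ with
\[
\theta(1+z)=\psi(\gamma z)\qquad(z\in\pp^{f/2}).
\]
On principal units $\theta=(\cdot,\Delta)$, so $\theta(1+\bar z)=\theta(1+z)^{-1}$. Thus $-\bar\gamma$ has the same property as $\gamma$, and so does $(\gamma-\bar\gamma)/2$ because $2\in\OO^\times$. We may therefore assume that $\bar\gamma=-\gamma$, and then $\psi(\gamma)=1$.

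Write $\gamma=w\rho\varpi^{1-f}$, so that $\bar w=w$. Taking $z=y\varpi^{f-1}$ gives $\psi(w\rho y)=\psi(c\rho y)$ for all $y\in\OO$, that is, $w\in c+\pp$. In particular we may use this $\gamma$ in \eqref{tate}. Write the summation variable there as $x(1+z)$, where $z\in\pp^{f/2}/\pp^f$ and $x$ runs over representatives of $(\OO/\pp^{f/2})^\times$ that include $1$. The inner sum $\sum_z\psi(\gamma(x-1)z)$ is $\ell^{f/2}$ for $x=1$ and is $0$ for the other $x$. Hence
\[
W(\theta)=\theta(\gamma)^{-1}\psi(\gamma)=\leg{c}{\ell}\varepsilon^N\theta(\varpi)^{f-1}=\leg{c}{\ell}\varepsilon^{N+1+f/2}\,\theta(\varpi).
\]
It remains to insert the value of $\theta(\varpi)$ from Proposition \ref{local}.
\end{proof}

\section{The global root number and the global conductor}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{away} gives the factors at $p\neq\ell$. We compute $W_\ell(\phi_\delta)=W(\theta)$ from the formula $\theta(x)=\leg{x}{\ell}(x,\Delta)$ on $\OO^\times$.

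\textbf{Case $\ell\mid\delta$.} The integer $c=\ord_\ell(\Delta)=(r+s)\ord_\ell(\delta)$ is prime to $\ell$. By Proposition \ref{valueprime}, we may apply Proposition \ref{atell}(b) with this $c$ and $f=m+n$. If $\ell\equiv3\pmod4$, then $f/2=n(\ell+1)/2$ is even. So $\leg{-1}{\ell}^{f/2}=1$ for every $\ell$, and the first formula follows.

\textbf{Case $\ell\nmid\delta$.} We have
\[
Q(\Delta)=\frac{(1-c_0\ell^v)^n-1}{m}\equiv-c_0\ell^{v-1}\pmod{\ell^v},
\]
and $(\cdot,\Delta)=\kappa^{Q(\Delta)}$ by Proposition \ref{unit}. If $v\leq N$, then by Proposition \ref{valueunit} we may apply Proposition \ref{atell}(b) with $c=-c_0$ and $f=2\ell^{N-v}$. As $f/2$ is odd, this gives the second formula. If $v>N$, then $m\mid Q(\Delta)$, so $(\cdot,\Delta)$ is trivial. Proposition \ref{atell}(a) then gives the third formula.
\end{proof}

The proof has also determined the conductor $\mathfrak f$ of $\phi_\delta$.

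\begin{theorem}[Yanagihara]\label{conductor}
Let $D_K$ be the discriminant of $K$. Then
\[
|D_K|\,\mathcal N\mathfrak f=\ell^{\ell^{N-1}(N\ell-N-1)+f_\ell}\prod_{p\mid\delta,\ p\neq\ell}p^{2d},
\]
where
\[
f_\ell=
\begin{cases}
\ell^{N-1}(\ell+1)&(\ell\mid\delta)\\
2\ell^{N-v}&(\ell\nmid\delta,\ 1\leq v\leq N)\\
1&(\ell\nmid\delta,\ v>N).
\end{cases}
\]
\end{theorem}

\begin{proof}
We saw above that $f_\ell$ is the conductor exponent of $\theta$, and Proposition \ref{away} gives the other exponents. The different of $K$ is generated by $m/\lambda$, so $|D_K|=\ell^{2dN-n}$.
\end{proof}

\begin{example}
Let $\ell=3$, $N=2$ and $(r,s,t)=(1,1,7)$, so that $\Delta=2^7\delta^2$. Here $\Phi^{-1}=\{1,5,7\}$, and $1+5+7\equiv4\equiv Q(2^7)\pmod 9$, as in Lemma \ref{type}(a). For $\delta=1$ we have $v=1$ and $c_0=-5461$, and for $\delta=2$ we have $v=3$. The root numbers for $\delta=1,2,3$ are $-1,1,-1$, and the conductors are $3^{15}$, $2^6\cdot3^{10}$, $3^{21}$. These agree with the table in \cite{Y1}.
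\end{example}

\begin{thebibliography}{99}

\bibitem{CM} R.~Coleman and W.~McCallum, \emph{Stable reduction of Fermat curves and Jacobi sum Hecke characters}, J. Reine Angew. Math. \textbf{385} (1988), 41--101.

\bibitem{FQ} A.~Fr\"ohlich and J.~Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. \textbf{20} (1973), 125--138.

\bibitem{GR} B.~H. Gross and D.~E. Rohrlich, \emph{Some results on the Mordell--Weil group of the Jacobian of the Fermat curve}, Invent. Math. \textbf{44} (1978), 201--224.

\bibitem{Iwasawa} K.~Iwasawa, \emph{On explicit formulas for the norm residue symbol}, J. Math. Soc. Japan \textbf{20} (1968), 151--165.

\bibitem{Lerch} M.~Lerch, \emph{Zur Theorie des Fermatschen Quotienten $\frac{a^{p-1}-1}{p}=q(a)$}, Math. Ann. \textbf{60} (1905), 471--490.

\bibitem{Miki} H.~Miki, \emph{On the conductor of the Jacobi sum Hecke character}, Compositio Math. \textbf{92} (1994), 23--41.

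\bibitem{Neukirch} J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math. Wiss. \textbf{322}, Springer, 1999.

\bibitem{Rohrlich} D.~E. Rohrlich, \emph{Root numbers of Jacobi-sum Hecke characters}, Illinois J. Math. \textbf{36} (1992), 155--176.

\bibitem{Sharifi} R.~T. Sharifi, \emph{On norm residue symbols and conductors}, J. Number Theory \textbf{86} (2001), 196--209.

\bibitem{Shu} J.~Shu, \emph{Root numbers and Selmer groups for the Jacobian varieties of Fermat curves}, arXiv:1809.09285.

\bibitem{Stoll} M.~Stoll, \emph{On the arithmetic of the curves $y^2=x^l+A$, II}, J. Number Theory \textbf{93} (2002), 183--206.

\bibitem{Tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem{Weil} A.~Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

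\bibitem{Y1} R.~Yanagihara, \emph{Root numbers for twisted Fermat quotient curves}, arXiv:2503.22991.

\bibitem{Y2} R.~Yanagihara, \emph{Root numbers for twisted Fermat quotient curves II}, arXiv:2604.20167.

\end{thebibliography}

\end{document}
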